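\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\vev#1{\left\langle #1 \right\rangle}
\def\F{{\cal F}}
\def\V{{\cal V}}
\def\W{{\cal W}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}

\begin{document}

\title{A Nonperturbative Count of Goldstone Modes for Broken Spacetime Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The usual count of Goldstone modes for spacetime symmetries keeps the broken generators that commute with translations. It fails, by an arbitrarily large amount, when these generators carry spin. We prove the rule that replaces it in a Poincar\'e-invariant vacuum in three or more dimensions: the modes and their helicities are given by the broken generators that commute with the translations and with the null rotations about a lightlike vector. The proof uses only the Wightman axioms. We also find every way in which broken generators can transform under the Poincar\'e group, and discuss branes, conformal symmetry and the photon.
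\end{abstract}

\maketitle

For internal symmetries, Goldstone's theorem is an exact consequence of locality, positivity and Poincar\'e invariance. Each broken generator requires its own massless scalar, however strong the interactions~\cite{GSW}. Symmetries whose currents depend explicitly on the coordinates behave differently, since several generators can share one particle. Low and Manohar~\cite{LM} proposed to subtract from the number of broken generators $T^a$ the number of independent solutions of
\begin{equation}\label{LM}
\xi_a(x)\,T^a\vev{\phi}=0,
\end{equation}
where $\phi$ is the order parameter. In practice one discards the generators whose commutator with an unbroken translation is broken, as in the inverse Higgs effect~\cite{IO}.

This criterion has been reformulated in terms of charge densities and of the order parameter~\cite{later}, and translation-covariant modulated symmetries have been classified~\cite{CZL}. The most general recent rule is due to G{\l}\'odkowski~\cite{Glod}. It is based on nonlinear realizations, and reads the number of modes from the kernel of the action of translations on the broken charges. For weakly coupled theories in four dimensions, Roest, Stefanyszyn and Werkman~\cite{RSW} start from given Goldstone fields with canonical propagators and derive which generators can accompany them, working out the cases of spin at most one. On the axiomatic side, Maison and Reeh~\cite{MR} proved that covariant tensor currents produce only helicity zero. Currents with explicit coordinate dependence, and Goldstone's theorem for a class of them, were studied in Ref.~\cite{noncov}. To our knowledge no counting rule for such currents has been proved for an interacting quantum theory.

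We prove one here, in any dimension $d\ge3$ and for bosonic or fermionic generators of any spin. No Lagrangian is used, and nothing is assumed about the massless spectrum. The translations alone turn out not to determine the count. After two examples of this, we state the rule and derive it from the spectral representation, together with the structure of the broken generators. We then apply it, construct theories which show that it cannot be improved, and extend the proof to branes.

The first example is familiar. When minimal supersymmetry is broken in four dimensions, four real generators are broken, and all of them commute with translations. The Goldstino has only two states~\cite{SS}. This is usually put down to the Dirac equation being of first order.

The second example shows that the discrepancy is not peculiar to fermions. In free Maxwell theory in four dimensions, let $\omega_{\mu\nu}$ be a constant antisymmetric tensor, and set
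\begin{equation}\label{maxwell}
J_\omega^\mu=\bigl(F^{\mu\nu}\omega_{\nu\rho}+\tilde F^{\mu\nu}\tilde\omega_{\nu\rho}\bigr)x^\rho ,
\end{equation}
where a tilde denotes the dual.\footnote{The metric is $(-,+,\dots,+)$. Conserved currents linear in $F$ are classified in Ref.~\cite{AP}.} This current is gauge invariant. It is conserved because $\tilde F^{\mu\nu}\tilde\omega_{\mu\nu}=-F^{\mu\nu}\omega_{\mu\nu}$. For purely magnetic $\omega$ its charge at $x^0=0$ is $\int d^3x\,F^{0i}\omega_{ij}x^j$, which shifts $F_{\mu\nu}$ by a nonzero constant multiple of $\omega_{\mu\nu}$. By Lorentz covariance the same holds for every $\omega$, so six generators are broken. Their commutators with translations are combinations of $\int d^3x\,F^{0i}$ and $\int d^3x\,\tilde F^{0i}$, which commute with every local gauge-invariant field.\footnote{The photon is often regarded as the Goldstone boson of these charges or of their one-form version~\cite{photon}, with a gauge-dependent or nonlocal order parameter.} With $\phi=F$, Eq.~(\ref{LM}) has no nonzero solution. The usual rule therefore predicts six modes, and pairing them into conjugate variables~\cite{WMH} could reduce this at best to three. The theory has two.

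We now turn to the general case. Assume the Wightman axioms~\cite{BLOT} in $d\ge3$ dimensions: a positive-metric Hilbert space, a unique Poincar\'e-invariant vacuum, positive energy, and tempered local fields. Let $\F$ be a complex vector space of such fields, elementary or composite. We take it to be closed under adjoints and derivatives, and to be a sum of finite-dimensional Lorentz multiplets. Brackets denote anticommutators when both entries are spinorial.

Let $\g$ be a finite-dimensional real space of Hermitian conserved currents,
\begin{equation}\label{current}
J^\mu(x)=\sum_{|\alpha|\le n}x^\alpha j^\mu_\alpha(x),\qquad j^\mu_\alpha\in\F ,
\end{equation}
which is mapped to itself by the Poincar\'e group. Here $\alpha$ is a multi-index. Polynomial dependence is the natural case, since translations are nilpotent in every finite-dimensional representation of the Poincar\'e algebra. Translating $\partial_\mu J^\mu=0$ and comparing powers of the displacement gives
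\begin{equation}\label{cons}
\partial_\mu j^\mu_\alpha+\sum_\mu(\alpha_\mu+1)\,j^\mu_{\alpha+e_\mu}=0 ,
\end{equation}
where $e_\mu$ is the unit multi-index.

For $\phi\in\F$ put $c^\mu_\alpha(x)=\vev{[j^\mu_\alpha(x),\phi(0)]}$. The charge $Q$ of $J$ varies the vacuum value of $\phi$ by
\begin{equation}\label{charge}
q(\phi)=\vev{[Q,\phi(0)]}=\int d^dx\,\partial_\mu\theta(x)\sum_\alpha x^\alpha c^\mu_\alpha(x).
\end{equation}
Here $\theta$ is a smooth function which, on the light cone and inside it, is $0$ in the far past and $1$ in the far future. By locality and conservation the integral exists and does not depend on $\theta$, so it is Lorentz covariant. We take $\theta=\theta(x^0)$. The unbroken generators $\h$ are those with $q=0$ on all of $\F$. The broken generators $M=\g/\h$ form a representation of the Poincar\'e group, and we identify them with the functionals $q$.

Some facts about Lorentz multiplets are needed. Fix null vectors $k$ and $\bar k$ with $k^0>0$ and $k\cdot\bar k=-1$. The little group of $k$ is generated by the transverse rotations $R={\rm Spin}(d-2)$ and by $d-2$ null rotations $N_i$. Let $B$ be the boost generator with $Bk=k$ and $B\bar k=-\bar k$, and call its eigenvalue the weight. The $N_i$ raise the weight by one. The theorem of the highest weight gives the following, for real or complex multiplets.

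In an irreducible multiplet the weights run from $-l$ to $l$. The vectors annihilated by all $N_i$ are those of weight $l$, which we call top vectors. They carry an irreducible representation $\lambda$ of $R$, and the pair $(l,\lambda)$ determines the multiplet. The images of the $N_i$ span all the weight spaces except the bottom one. In a sum of multiplets with the same $l$, the Lorentz-invariant subspaces correspond one-to-one to the $R$-invariant subspaces of the top space, and likewise of the bottom space.

For a tensor, $l$ is the length of the first row of the Young diagram, and $\lambda$ is the rest of the diagram. In four dimensions the real multiplet containing $(j_1,j_2)$ has $l=j_1+j_2$, and $\lambda$ consists of the helicities $\pm(j_1-j_2)$. We write $\F_l$ and $M_l$ for the sums of the multiplets with a given $l$. By a \emph{ladder} we mean a real representation of the Poincar\'e algebra of the form
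\begin{equation}\label{ladder}
L(\lambda;a,b)=(a,\lambda)\oplus(a+1,\lambda)\oplus\dots\oplus(b,\lambda),
\end{equation}
in which the translations map each rung onto the one before it and annihilate the first.

A theory may contain massless particles that have nothing to do with $\g$, so we must say which ones are to be counted. The states with $p^2=0$, $p\ne0$ are square-integrable functions on the light cone with values in a Hilbert space $\V$ of polarizations, which carries a unitary representation of the little group. We say that a closed invariant subspace $\W\subset\V$ \emph{saturates} the Ward identities if $q(\phi)=0$ for every $q\in M$ whenever $\phi$ creates from the vacuum no particle with polarization in $\W$. The number of Goldstone modes $n_G$ is the smallest dimension of a saturating subspace.

Now define two subspaces of $M$,
\begin{align}
S&=\{Q\in M:\ [P_\mu,Q]=0\ \text{for all }\mu\},\nonumber\\
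Z&=\{Q\in S:\ [N_i,Q]=0\ \text{for all }i\},\label{SZ}
\end{align}
with commutators taken modulo $\h$. The usual count is $\dim S$. Our result has three parts.

\emph{(i) Every saturating subspace contains a copy of the complexification of $Z$ as a representation of $R$, and some saturating subspace consists of this copy alone. In particular,}
\begin{equation}\label{rule}
n_G=\dim Z .
\end{equation}

\emph{(ii) $M$ is a direct sum of ladders. Each ladder $L(\lambda;a,b)$ contributes the polarizations $\lambda$ to $Z$.}

\emph{(iii) Every finite direct sum of ladders is the $M$ of some theory that obeys the axioms and has exactly $\dim Z$ massless polarizations.}

The first step is to show that only massless particles contribute to $q$. This needs care, because the powers of $x$ in Eq.~(\ref{charge}) are derivatives in momentum space, and might detect a continuum that begins at zero mass.

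By positivity, the Fourier transform of the connected function $\vev{j(x)\phi(0)}_c$ is a tempered complex measure on the closed forward cone, with no weight at $p=0$. Let $j$ and $\phi$ run over their multiplets, and project on an irreducible component of the product. The measure disintegrates over $s=-p^2$ into covariant measures on the mass shells. Each of these is determined by a vector fixed by the stabilizer of a point on the shell. Such a vector exists only if the component is a symmetric traceless tensor, and it is then unique up to scale. For $s>0$ this is the branching rule to ${\rm Spin}(d-1)$. For $s=0$ the vector must be an $R$-invariant top vector, which gives the same answer.

The only covariant is therefore the traceless part of $p^{\mu_1}\cdots p^{\mu_r}$. This tensor is nonzero for $p\ne0$, so its coefficient is a measure in $s$, also at $s=0$. We obtain the K\"all\'en--Lehmann form
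\begin{equation}\label{KL}
\vev{j(x)\phi(0)}_c=\sum_A Y_A(-i\partial)\int d\rho_A(s)\,\Delta_+(x;s).
\end{equation}
The sum is finite, the $Y_A$ are homogeneous harmonic polynomials, the $\rho_A$ are tempered complex measures on $[0,\infty)$, and $\Delta_+$ is the free scalar Wightman function.

The other term of the bracket has the same form, with $\Delta_+(-x;s)$ and measures $\rho'_A$. At spacelike $x$ we have
\begin{equation}
\Delta_+(\pm x;s)=\int_0^\infty\frac{d\tau}{(4\pi\tau)^{d/2}}\,e^{-s\tau-x^2/4\tau},
\end{equation}
and a harmonic $Y_A(\partial)$ of degree $r$ multiplies the integrand by $(-2\tau)^{-r}Y_A(x)$. Locality thus requires, in each irreducible component and for all $x^2>0$,
\begin{equation}
\int_0^\infty\! d\tau\,\tau^{-d/2-r}e^{-x^2/4\tau}\!\int d(\rho_A-\rho'_A)(s)\,e^{-s\tau}=0 .
\end{equation}
Uniqueness of the Laplace transform, used twice, gives $\rho'_A=\rho_A$. Hence
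\begin{equation}\label{comm}
\vev{[j(x),\phi(0)]}=\sum_A Y_A(-i\partial)\int d\rho_A(s)\,\Delta(x;s),
\end{equation}
where $\Delta(x;s)=\Delta_+(x;s)-\Delta_+(-x;s)$ vanishes at spacelike $x$ for each $s$.

Call a family $c^\mu_\alpha$ of tempered distributions admissible if it vanishes at spacelike $x$ and obeys Eq.~(\ref{cons}). Equation~(\ref{charge}) defines a number $q[c]$ for every admissible family. If $C^\mu=\sum x^\alpha c_\alpha^\mu$, then $\int d^dx\,\theta'\,\partial_\nu C^0=0$. This is immediate for spatial $\nu$, and follows from conservation for $\nu=0$. Therefore
\begin{equation}\label{parts}
q[\partial_\nu c]=-q[c'],\qquad \sum x^\alpha c'_\alpha=\sum(\partial_\nu x^\alpha)\,c_\alpha .
\end{equation}
The family $c'$ is admissible, and its degree in $x$ is lower by one. Two things follow. First, up to a factor $\pm i$, translations act on $M$ by
\begin{equation}\label{Paction}
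(P_\nu q)(\phi)=q(\partial_\nu\phi).
\end{equation}
Second, $q[\Box^{n+1}c]=0$ for every admissible $c$.

Let $c^u$ be obtained by multiplying the Fourier transform of $c$ by $u(-p^2)$, where $u$ is a Borel function of polynomial growth. By Eq.~(\ref{comm}), $c^u$ vanishes at spacelike $x$. It obeys Eq.~(\ref{cons}), since that equation has constant coefficients. So $c^u$ is admissible, and $\Box c^u=c^{su}$ gives
\begin{equation}\label{kill}
q\bigl[c^{\,s^{n+1}u}\bigr]=0 .
\end{equation}
On the other hand, $q[c^u]$ is the value of $c^u$ on a fixed set of test functions. By Eq.~(\ref{comm}) it equals $\int u\,d\nu$ for a finite complex measure $\nu$. Equation~(\ref{kill}) forces $\nu$ to be concentrated at $s=0$. Thus $q(\phi)$ is a linear combination of the weights $\rho_A(\{0\})$, and only massless intermediate states contribute.

The second step is to find how fields create these states. By covariance, the massless part of $\phi(0)|0\rangle$ has a wave function whose value at $p=\Lambda k$ is $w(\Lambda^{-1}\phi)$, where $w:\F\to\V$ is linear and commutes with the little group. The first step shows that the finite-dimensional space $\V_J$, spanned by $w(j)$ for $j$ in the multiplets of the $j^\mu_\alpha$, is saturating.

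On the image of any multiplet the null rotations are both unitary and unipotent, so they act trivially and $w(N_i\phi)=0$. It follows that
\begin{equation}\label{bottom}
w\ \text{vanishes on }\F_l\ \text{at every weight except }-l .
\end{equation}
This is the constraint on massless particles found by Weinberg and proved in general by Distler~\cite{WD}. We denote the bottom space of $\F_l$ by $\F_l^-$. Translation covariance gives
\begin{equation}\label{deriv}
w(v\cdot\partial\phi)=-i(k\cdot v)\,w(\phi).
\end{equation}

Now let $\W$ be any saturating subspace, and replace $w$ by its projection on $\W$. This preserves Eqs.~(\ref{bottom}) and (\ref{deriv}). Saturation means that for every Lorentz-invariant subspace $X\subset\F$,
\begin{equation}\label{sat}
w(X)=0\quad\Longrightarrow\quad q(X)=0\ \text{ for all }q\in M .
\end{equation}
We complexify $M$ when comparing it with $\W$. Put $\W_l=w(\F_l)$, and let $M_l^+$ be the top space of $M_l$.

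A functional $q\in M_l^+$ vanishes on $\F_m$ for $m\ne l$ by Schur's lemma. On $\F_l$ it vanishes at every weight except $-l$. The kernel of $w$ in $\F_l^-$ is $R$-invariant, so it is the bottom space of a Lorentz-invariant subspace $X\subset\F_l$. Equation~(\ref{bottom}) gives $w(X)=0$, and then Eq.~(\ref{sat}) gives $q(X)=0$. There is therefore a unique linear functional $\gamma_q$ on $\W_l$ with
\begin{equation}\label{gamma}
q(\phi)=\gamma_q\bigl(w(\phi)\bigr),\qquad\phi\in\F_l .
\end{equation}
The map $q\mapsto\gamma_q$ is injective and commutes with $R$.

Consider next the space $\partial\F_m$ of first derivatives of fields in $\F_m$. Its weights lie between $-m-1$ and $m+1$. In a basis of vectors $v$ of definite weight, $k\cdot v$ is nonzero only for $v=\bar k$, which has weight $-1$. By Eqs.~(\ref{bottom}) and (\ref{deriv}), $w$ vanishes on $\partial\F_m$ except at weight $-m-1$. The multiplets in $\partial\F_m$ with $l\le m$ do not contain this weight. So $w$ annihilates them, and by Eq.~(\ref{sat}) every $q$ does too. In view of Eq.~(\ref{Paction}),
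\begin{equation}\label{lower}
P_\mu M_l\subset M_{l-1}.
\end{equation}

For $q\in M_l^+$, the vectors $k\cdot Pq$ and $P_iq$, with $i$ transverse, have weights $l+1$ and $l$. They lie in $M_{l-1}$, so they vanish. The remaining component defines a map
\begin{equation}
t=\bar k\cdot P:\ M_l^+\to M_{l-1}^+ ,
\end{equation}
which commutes with $R$. Hence $Z$ is the kernel of $t$ in $\bigoplus_l M_l^+$. If $\phi\in\F_{l-1}^-$, then $\bar k\cdot\partial\phi$ lies in $\F_l^-$, and its wave function is $iw(\phi)$. Consequently
\begin{equation}\label{nested}
\W_{l-1}\subset\W_l,\qquad \gamma_{tq}=i\,\gamma_q\big|_{\W_{l-1}} .
\end{equation}

The lower bound in (i) now follows. By Eq.~(\ref{nested}), $Z_l=Z\cap M_l^+$ embeds in the dual of $\W_l/\W_{l-1}$. Choose an $R$-invariant complement of $\W_{l-1}$ in $\W_l$. It contains a copy of the dual of $Z_l$, which is equivalent to $Z_l$ because $Z_l$ is the complexification of a real representation of a compact group. The complements for different integer $l$ are linearly independent, since the $\W_l$ are nested, and so are those for different half-integer $l$. The two families are distinguished by a $2\pi$ rotation. Thus $\W$ contains a copy of $Z$.

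For (ii), apply the Jordan decomposition to the nilpotent map $t$ on the real space $\bigoplus_lM_l^+$. The complements used in that construction can be chosen $R$-invariant and of definite $l$. The space then splits into chains
\begin{equation}\label{chain}
C,\ tC,\ \dots,\ t^{\,b-a}C ,
\end{equation}
where $C\subset M_b^+$ is irreducible of some type $\lambda$, the last member is nonzero, and $t$ annihilates it. Each chain generates Lorentz multiplets $(b,\lambda),\dots,(a,\lambda)$. Translations act on the top vectors only through $t$, and their action on the other vectors then follows by covariance. So these multiplets form a ladder, which is determined up to isomorphism by $\lambda$, $a$ and $b$. The space $M$ is the direct sum of these ladders, and $Z$ is the sum of the last members of the chains.

To complete (i), carry out the construction with $\W=\V_J$. For $q$ in the first member $C$ of a chain, write $\gamma_q$ as the inner product with a vector of $\W_b$. These vectors, taken over all chains, span an invariant subspace $\W'$ with $\dim\W'\le\dim Z$. By Eqs.~(\ref{gamma}) and (\ref{nested}), the same vectors represent, up to phases, the $\gamma$ of every other member of the chain. Let $X$ be the space of fields that create no particle with polarization in $\W'$. It is Lorentz invariant, so it is the sum of its intersections with the $\F_l$. Every top vector of $M$ annihilates $X$, and the top vectors generate $M$. Hence $\W'$ is saturating. By the lower bound it is a copy of $Z$, and (i) is proved.

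We can now return to the examples. Broken supercharges have $l=\frac12$, and half of their components are top vectors, so Eq.~(\ref{rule}) gives two states for the Goldstino. The generators of Eq.~(\ref{maxwell}) form one ladder with $a=b=1$. Its top vectors are $\omega=k\wedge e$ with $e$ transverse, which are the two photon polarizations. When conformal symmetry is broken to Poincar\'e symmetry, $D$ and $K_\mu$ form the ladder $L({\bf 1};0,1)$, where ${\bf 1}$ is the trivial representation. This gives one dilaton. In general $Z=S$ if and only if $S$ consists of Lorentz scalars, so the usual count is correct in precisely that case.

Part (ii) also excludes many patterns of symmetry breaking. By Eq.~(\ref{lower}), a generator with $l=0$ or $l=\frac12$ must commute with translations modulo $\h$. A scalar generator that shifts a field by $x^2$ is therefore impossible, which accounts for the ghosts found in relativistic models of this kind~\cite{HJ}. Similarly, the Poincar\'e supercharges of a superconformal theory are commutators of $P_\mu$ with spinor generators, and we recover the fact that they cannot be broken in these vacua. For scalars and spinors in four dimensions, the ladders that begin at the lowest rung are the trees obtained in Ref.~\cite{RSW} from canonical kinetic terms. Here they follow from the axioms.

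The degree $n$ of the currents limits the spin. Let $h$ be the smallest $l$ for which $(l,\lambda)$ exists; in four dimensions this is the magnitude of the helicity. Then every ladder in $M$ satisfies
\begin{equation}\label{degree}
2h\le b+h\le n+1 .
\end{equation}
To see this, take $\phi\in\F_b$ in a multiplet paired with the rung $(b,\lambda)$, and split the $j^\mu_\alpha$ into components $j\in\F_{l'}$. The massless part of $\vev{[j(x),\phi(0)]}$ is $\Pi(-i\partial)\Delta(x;0)$, where
\begin{equation}\label{Pi}
\Pi(\Lambda k)=\bigl(w(\Lambda^{-1}j^\dagger),\,w(\Lambda^{-1}\phi)\bigr).
\end{equation}
By Eq.~(\ref{bottom}), $\Pi$ is homogeneous of degree $b+l'$. It vanishes unless $j^\dagger$ creates polarizations of type $\lambda$, which requires $l'\ge h$. Under $\theta(x^0)\to\theta(x^0/r)$ its contribution to Eq.~(\ref{charge}) scales as $r^{|\alpha|+1-b-l'}$. The total is independent of $r$, so a nonzero $q$ needs a term with $b+l'=|\alpha|+1$. This proves Eq.~(\ref{degree}). For $n=0$ and bosonic currents it gives the helicity zero of Ref.~\cite{MR}. The Goldstino and the photon attain the bound, and a Goldstone particle of helicity two requires currents at least cubic in $x$.

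We next prove (iii). It suffices to realize one ladder $L(\lambda;a,b)$, since sums are obtained from graded tensor products of theories. Let $\Phi_A$ be a basis of the real multiplet dual to $(a,\lambda)$. Take $\V$ to be the complexification of its bottom space, with a real $R$-invariant inner product and trivial null rotations, and let $w$ be the projection on that space.

Equation~(\ref{Pi}), applied to $\Phi_A$ and $\Phi_B$, defines a real, symmetric, nonnegative matrix $\Pi_{AB}(p)$. It is covariant, so by the argument leading to Eq.~(\ref{KL}) it is a polynomial, homogeneous of degree $2a$. The two-point function $\Pi_{AB}(-i\partial)\Delta_+(x;0)$ then defines a Hermitian free field, quantized with commutators for integer $a$ and anticommutators otherwise. Its bracket is $\Pi_{AB}(-i\partial)\Delta(x;0)$, so it is local.

Let $\F$ be spanned by the $\Phi_A$ and their derivatives. A field in $\F$ that creates no particle is zero. The arguments for Eqs.~(\ref{gamma})--(\ref{nested}) therefore show that $\partial\F_l=\F_{l+1}$, and that $w$ maps $\F_l^-$ isomorphically onto $\V$ for $l=a,a+1,\dots$. So $\F_l$ is dual to $(l,\lambda)$. This tower of derivatives is the Weyl module of the unfolded formulation of free fields~\cite{BIS}.

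Take for $\g$ the currents
\begin{equation}
J_f^\mu=f^A\partial^\mu\Phi_A-\Phi_A\partial^\mu f^A ,
\end{equation}
where the $f^A$ are real polynomials of degree at most $a+b$ with $\Box f^A=0$. They are conserved, and they shift $\Phi$ by polynomial solutions of its field equations. For $\phi\in\F_l$ we have $\vev{[\Phi_A(x),\phi(0)]}=\Pi_A(-i\partial)\Delta(x;0)$, with $\Pi_A$ homogeneous of degree $a+l$. Equation~(\ref{parts}) and the initial data of $\Delta$ give
\begin{equation}
q_f(\phi)=i\,\bigl[\Pi_A(i\partial)f^A\bigr](0).
\end{equation}

If $\phi\ne0$, some $\Pi_A$ is nonzero on the light cone. Such a polynomial pairs nontrivially with some harmonic polynomial of its own degree, and with no homogeneous polynomial of another degree. So the $q_f$ with $f$ homogeneous of degree $a+l$ span the dual of $\F_l$, and vanish on the other $\F_m$. Thus $M$ is the sum of the duals of $\F_a,\dots,\F_b$. By Eq.~(\ref{Paction}) it is $L(\lambda;a,b)$, and the only massless polarizations are $\lambda$. This proves (iii). The ladders $L({\bf 1};a,a)$ have $n_G=1$ while $\dim S$ grows without bound with $a$, so the error in the usual count can be arbitrarily large.

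A brane needs one further argument, because a bulk current integrated over the transverse coordinates $y$ need not be a field. Suppose that the bulk fields are tempered and local, and that the state satisfies our vacuum assumptions for the $d$ directions along the brane. Let $\F$ consist of bulk fields smeared over compact regions of $y$. Define $j_L$ by integrating the coefficients in Eq.~(\ref{current}) against $\chi(y/L)$, where $\chi$ is smooth, has compact support, and equals $1$ near the origin.

We assume that, for some $s_0>0$, the component of each smeared $j_L|0\rangle$ with $p\ne0$ and $-p^2\le s_0$ stays bounded in norm as $L\to\infty$. This expresses normalizability of the zero modes. Some such condition is unavoidable, since a free bulk scalar with a broken shift symmetry has only a continuum of $d$-dimensional masses.

Before the $y$ integration, the commutator with $\phi(0)$ is supported in $|y|\le|x^0|+\text{const}$. The families $c_L$ therefore converge as tempered distributions to an admissible $c$, and $q=q[c]$. If $u$ is smooth with polynomially bounded derivatives, then $c^u=\lim c_L^u$ is admissible too, so Eq.~(\ref{kill}) holds. Hence $q[c]=q[c^u]$ for every smooth $u$ of compact support that equals $1$ near $s=0$. Applying this to the translates of $J$ and smearing $\phi$ with a compactly supported test function gives
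\begin{equation}
\vev{[Q,\phi]}=\lim_{L\to\infty}\vev{Q_Lu(-P^2)\phi\mp\phi\,u(-P^2)Q_L}.
\end{equation}
Here $Q_L$ is a sum of the $j_L$ smeared with test functions that do not depend on $L$ or $u$, and the vacuum intermediate state drops out.

Take $0\le u\le1$ and shrink its support to $s=0$. By the Schwarz inequality, $|\vev{[Q,\phi]}|$ is at most a constant times the sum of the norms of the massless parts of $\phi|0\rangle$ and $\phi^\dagger|0\rangle$. If $\phi$ creates no massless particle, then neither does $\phi^\dagger$, because $\rho'_A=\rho_A$. So $\V$ is saturating, and the second step applies unchanged. Part (ii) and the lower bound in (i) follow, as does the rest of (i) when $\V$ is finite dimensional. Each transverse direction $m$ gives a ladder $L({\bf 1};0,1)$ made of $P_m$ and $J_{\mu m}$, and hence one massless scalar, which is the count of Ref.~\cite{LM}.

Two cases lie outside the proof. For $d=2$ the forward light cone is not a single orbit, and the first step does not apply as it stands. For states that break the $d$-dimensional Lorentz group, such as solids and superfluids, the null rotations do not act on $\g/\h$, and Eq.~(\ref{rule}) makes no statement.

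\end{document}
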